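\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cont}{\operatorname{c}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
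\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}

\title[Stacked bases and integer-valued polynomials]{Stacked bases for Pr\"ufer rings of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $\Int(D)$ has the stacked bases property whenever it is a
Pr\"ufer domain. This was known for rings of integers of number fields and
for semilocal principal ideal domains. The property also holds for every
Pr\"ufer domain between $D[X]$ and $K[X]$ if $D$ is a Pr\"ufer domain whose
connected closed sets of primes are irreducible, for instance one of
dimension one or of finite character. Two examples mark the limits of this
result. The first is a Pr\"ufer overring of $\Z[X]$ without stacked bases,
which answers a question of Boulanger and Chabert. The second is a
two-dimensional Pr\"ufer domain $D$ with stacked bases for which some
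$\Int(E,D)$ is Pr\"ufer and lacks them.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $D$ is an integral domain and $K$ is its fraction field. The
polynomials in $K[X]$ that map a subset $E\subseteq D$ into $D$ form the ring
$\Int(E,D)$, and $\Int(D)$ stands for $\Int(D,D)$. This paper treats three
questions about submodules of free modules over such rings.

A domain $R$ is \emph{Pr\"ufer} when its nonzero finitely generated ideals are
invertible, or equivalently when its localizations at primes are valuation
rings. It has the \emph{stacked bases property} when every finitely generated
submodule $N$ of $R^m$ can be written as
\[
 N=I_1P_1\oplus\dots\oplus I_rP_r,\qquad R^m=P_1\oplus\dots\oplus P_m,
\]
with projective modules $P_i$ of rank one and nonzero ideals
$I_1\supseteq\dots\supseteq I_r$.

Brewer, Katz and Ullery \cite{BKU} asked whether all Pr\"ufer domains have this
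property. Brewer and Klingler proved it in dimension one and for domains of
finite character \cite{BK87}. They also proved it for $\Int(D)$ over a
semilocal principal ideal domain with finite residue fields \cite{BK91}, and
for $\Int(E,V)$ with $E$ precompact in a finite-dimensional valuation domain
$V$ \cite{BK03}. Boulanger and Chabert \cite{BC} settled all Pr\"ufer rings
$\Int(E,V)$ with $V$ of rank one. These base rings are all semilocal. Recently
Chen \cite[Theorem~2.2]{Chen} proved the property for $\Int(\cO_F)$, where
$\cO_F$ is the ring of integers of a number field.

The ring $\Int(D)$ is Pr\"ufer for many other $D$. These include all Dedekind
domains with finite residue fields \cite[Theorem~VI.1.7]{CC} and a class of
non-Noetherian domains determined by Loper \cite{Loper}. Chen's theorem thus
leads to the first question.
\begin{question}\label{q:int}
If $\Int(D)$ is Pr\"ufer, must it have the stacked bases property?
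\end{question}

Chen \cite[\S3]{Chen} also showed that the B\'ezout domain of H\"agg and
M\"ortberg \cite{HM} lacks stacked bases. That ring is built by repeatedly
adjoining new variables, and no bound on its dimension is given. The following
question therefore remained open.
\begin{question}[{\cite[\S1]{BC}}]\label{q:two}
Can the stacked bases property fail for a Pr\"ufer domain of dimension two?
\end{question}

For nonempty $E$, the domain $D$ is a quotient of $\Int(E,D)$. So if
$\Int(E,D)$ is Pr\"ufer with stacked bases, the same holds for $D$. The
strongest conceivable extension of Chen's theorem is the converse.
\begin{question}\label{q:subsets}
If $D$ has stacked bases and $\Int(E,D)$ is Pr\"ufer, must $\Int(E,D)$ have
stacked bases?
\end{question}

We answer all three questions. Call a ring \emph{tame} if every nonempty
connected closed subset of its spectrum is irreducible.
Theorem~\ref{thm:tame} shows that tame Pr\"ufer domains have stacked bases.
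Theorem~\ref{thm:main} shows that if $D$ is a tame Pr\"ufer domain, then so is
every Pr\"ufer domain between $D[X]$ and $K[X]$. This gives a positive answer
to Question~\ref{q:int}, with no hypothesis on $D$, and contains all the
positive results quoted above. Theorem~\ref{thm:two} answers
Question~\ref{q:two} by a Pr\"ufer domain between $\Z[X]$ and $\Q(X)$ without
stacked bases. The answer to Question~\ref{q:subsets} is yes when $D$ is tame,
in particular when $\dim D\le1$, and Theorem~\ref{thm:subsets} shows that it is
no in dimension two. The proofs use Picard groups of quotient rings, a compact
space of rank-one valuations, and the class group of $\Z[\sqrt{-5}]$.

\section{Stacked bases and Picard groups}
In this section $R$ is a Pr\"ufer domain with fraction field $F$. We use freely
that torsion-free $R$-modules are flat, and projective when finitely generated.
We also use that the overrings of $R$, and its integral closures in algebraic
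extensions of $F$, are Pr\"ufer. We write $V(I)$ for the set of primes
containing $I$.

\begin{definition}
A commutative ring is \emph{tame} if every nonempty connected closed subset of
its spectrum has the form $V(P)$ with $P$ prime.
\end{definition}

The spectrum of a zero-dimensional ring is totally disconnected. Hence
zero-dimensional rings and one-dimensional domains are tame. The goal of this
section is the following result.
\begin{theorem}\label{thm:tame}
Every tame Pr\"ufer domain has the stacked bases property.
\end{theorem}

\subsection{Content}
The \emph{content} $\cont(\cdot)$ of a matrix over $F$, or of a finitely
generated submodule of $F^m$, is the fractional ideal generated by all its
coordinates. By \cite[Theorem~6]{BKU}, $R$ has stacked bases if and only if
every finitely generated submodule of $R^m$ with content $R$ contains a
rank-one direct summand of $R^m$.

For a valuation $v$ of $F$ and a matrix $B$, let $v(B)$ be the least value of
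an entry of $B$. A nonzero column $w$ is \emph{$v$-good} for $B\ne0$ if
$v(Bw)=v(B)+v(w)$. This condition persists when $w$ is changed by a column of
value greater than $v(w)$, or $B$ by a matrix of value greater than $v(B)$. If
$R$ is the intersection of the rings of valuations $v_i$ of $F$, then, because
contents are invertible,
\begin{equation}\label{eq:good}
 \cont(Bw)=\cont(B)\cont(w)\iff w\text{ is $v_i$-good for $B$ for all }i.
\end{equation}

The next proposition gives two reformulations of the stacked bases property.
Condition (ii) extends the $2\times2$ criterion of \cite[Lemma~2.1]{Chen}, and
the necessity of (iii) goes back to Vasconcelos and Weibel \cite{VW}.
\begin{proposition}\label{prop:criterion}
For a Pr\"ufer domain $R$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $R$ has the stacked bases property.
\item For every nonzero matrix $B$ over $F$ there is a nonzero column $w$ over
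$F$ with $\cont(Bw)=\cont(B)\cont(w)$.
\item The map $\Pic(R)\to\Pic(R/I)$ is onto for every nonzero finitely
generated ideal $I$.
\end{enumerate}
\end{proposition}
\begin{proof}
A finitely generated rank-one submodule of $F^m$ has the form $Jy$, with $J$ an
invertible fractional ideal and $y\in F^m$. It is a direct summand of $R^m$
exactly when its content is $R$. Multiplying a module by the inverse of its
content, we see that (i) is equivalent to the following statement.
\begin{enumerate}
\item[(U)] Every nonzero finitely generated $N\subseteq F^m$ contains a
finitely generated rank-one submodule $L$ with $\cont(L)=\cont(N)$.
\end{enumerate}

(U)$\Leftrightarrow$(ii). Write $N=BR^n$. If $w$ is as in (ii), take
$L=\cont(w)^{-1}Bw$. Conversely, let $L=Jy$ be as in (U). Since $L$ is
projective, its inclusion in $N$ lifts to $R^n$. This gives $w\in F^n$ with
$Bw=y$ and $J\cont(w)\subseteq R$. Hence
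$\cont(B)\cont(w)=J\cont(y)\cont(w)\subseteq\cont(Bw)$, and the opposite
inclusion always holds.

(U)$\Rightarrow$(iii). Realize an invertible $R/I$-module $\cL$ as a direct
summand of $(R/I)^m$. Its preimage in $R^m$ is finitely generated with content
$R$, so it contains a rank-one summand $L$ of $R^m$. The map $L/IL\to\cL$ is a
split injection of invertible modules, hence an isomorphism.

(iii)$\Rightarrow$(U). We use induction on the number of generators, the cyclic
case being trivial. If $N=N'+Ry$, we may replace $N'$ by a rank-one submodule
of the same content. So it suffices to treat $N$ of rank two, and we may assume
$\cont(N)=R$. The module $M=FN\cap R^m$ is a rank-two summand of $R^m$. Let $I$
be the zeroth Fitting ideal of $M/N$; it is nonzero and finitely generated. At
each prime $P$, the module $N_P$ contains a unimodular vector $e_1$, and for a
basis $e_1,e_2$ of $M_P$ we have $N_P=R_Pe_1\oplus I_Pe_2$.

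If $I=R$, then $N=M$, and $L=Fy\cap R^m$ works for any nonzero $y\in N$.
Otherwise $N/IM$ is an invertible $R/I$-module. By (iii) some invertible
$R$-module maps onto it. Lift this map to $N$ and call its image $L_1$. Then
$\cont(L_1)+I=R$. The module $L=\cont(L_1)^{-1}L_1$ has content $R$, so it lies
in $M$. At primes containing $I$ it coincides with $L_1$, and at all other
primes $N$ coincides with $M$. Thus $L\subseteq N$.
\end{proof}

\subsection{Lifting invertible modules}
We lift an invertible module along one component at a time, and then glue the
resulting ideals. The first step is in the spirit of the lifting along the
determinant locus in \cite[\S2.2]{Chen}.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We verify Proposition~\ref{prop:criterion}(iii). Let $\cL$ be an invertible
$R/I$-module. Each connected component of $V(I)$ has the form $V(P)$. The
module $\cL/P\cL$ is isomorphic to a finitely generated ideal of the domain
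$R/P$. Let $J$ be generated by $I$ and by lifts of generators of that ideal.
Then $J$ is projective, so the surjection $J\to\cL/P\cL$ lifts to a map
$\phi\colon J\to\cL$.

By Nakayama's lemma, the support of the cokernel of $\phi$ is a closed set
disjoint from $V(P)$. A connected component of a spectrum is the intersection
of the open and closed sets that contain it. Hence $\phi$ is onto at all points
of some open and closed neighborhood of $V(P)$ in $V(I)$.

By quasi-compactness we obtain a partition of $V(I)$ into open and closed sets
$U_1,\dots,U_r$, invertible ideals $J_i\supseteq I$, and maps $J_i\to\cL$ that
are onto at the points of $U_i$. The partition corresponds to a decomposition
$R/I=\prod_i R/I_i$. Each $I_i$ is finitely generated, agrees with $I$ at the
primes in $U_i$, and is the unit ideal at all other primes. A surjection of
invertible modules is bijective, so $J_i/I_iJ_i\cong\cL/I_i\cL$. Put
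\[
 J'=\prod_{i=1}^r(J_i+I_i).
\]
This is an invertible ideal. The inclusions $J'\subseteq J_i+I_i\supseteq J_i$
become equalities at every prime in $U_i$. Therefore
$J'/I_iJ'\cong\cL/I_i\cL$ for all $i$, and $J'/IJ'\cong\cL$.
\end{proof}

\section{Pr\"ufer domains of polynomials}
Our main positive result is the following.
\begin{theorem}\label{thm:main}
Let $D$ be a tame Pr\"ufer domain. Every Pr\"ufer domain $R$ with
$D[X]\subseteq R\subseteq K[X]$ is tame, and so has the stacked bases property.
\end{theorem}

A \emph{continuum} is a compact connected Hausdorff space, and it is
\emph{nondegenerate} if it has more than one point. We need two topological
facts.
\begin{enumerate}[label=(T\arabic*)]
\item If a quasi-compact space maps continuously onto a continuum with
connected fibers, then it is connected. Indeed, a partition into two closed
sets would descend to the image.
\item Every nonempty open subset of a nondegenerate continuum contains a
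nondegenerate continuum. This follows by applying to a small closed
neighborhood the theorem that each component of a proper closed subset of a
continuum meets the boundary of that subset \cite[6.1.25]{Engelking}.
\end{enumerate}

\subsection{Slopes}
Let $R$ be a Pr\"ufer domain and fix $0\ne f\in R$. For $g\in R$ and
$P\in V(f)$, define the \emph{slope}
\[
 \sigma_g(P)=\sup\{m/n:\ m\ge0,\ n\ge1,\ g^n\in f^mR_P\}\in[0,\infty].
\]
Let $\sigma=(\sigma_g)_{g\in R}\colon V(f)\to[0,\infty]^R$, and let $\Pi(f)$ be
its image. This is a space of real semivaluations of the kind introduced by
Berkovich \cite{Berkovich}.

The first lemma identifies $\Pi(f)$ with the set of primes minimal over $f$.
\begin{lemma}\label{lem:slope}
The map $\sigma$ is continuous, and its nonempty fibers are the sets $V(P)$
with $P$ minimal over $f$. For such a prime $P$,
\begin{enumerate}[label=(\alph*)]
\item $P=\{g\in R:\sigma_g(P)>0\}$;
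\item if $0<\sigma_g(P)<\infty$, then $P$ is minimal over $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition $g^n\in f^mR_P$ is open in $P$. It holds when $\sigma_g(P)>m/n$,
and it implies $\sigma_g(P)\ge m/n$. Likewise, $f^m\in g^nR_P$ is an open
condition that holds when $\sigma_g(P)<m/n$ and implies $\sigma_g(P)\le m/n$.
Here we use that $R_P$ is a valuation ring in which $f$ is not a unit. So
$\sigma$ is continuous. As the target is Hausdorff, $\sigma$ is constant on
irreducible sets.

Let $P$ be minimal over $f$. Then $PR_P$ is the radical of $fR_P$, which gives
(a). By (a), distinct minimal primes have distinct images, so the fibers are as
stated. In (b) we have $g\in P$ and $f^m\in gR_P$ for some $m$. So a prime
inside $P$ that contains $g$ also contains $f$, and equals $P$.
\end{proof}

The space $\Pi(f)$ is therefore compact and Hausdorff. The next lemma shows
that these spaces detect tameness.
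\begin{lemma}\label{lem:Pi}
A Pr\"ufer domain $R$ is tame if and only if no $\Pi(f)$, $0\ne f\in R$,
contains a nondegenerate continuum.
\end{lemma}
\begin{proof}
By (T1), the preimage of a continuum in $\Pi(f)$ is closed and connected. If
$R$ is tame, this preimage is irreducible, so the continuum is a point.

Conversely, let $C\subseteq\Spec R$ be closed and connected, with two distinct
minimal elements $P_1,P_2$. The primes contained in $P_1\cap P_2$ form a chain,
whose union $Q$ is prime. Since $Q\subsetneq P_1$, we have $Q\notin C$. Choose
$f\notin Q$ with $C\subseteq V(f)$. No prime contained in $P_1\cap P_2$
contains $f$, so $\sigma(P_1)\ne\sigma(P_2)$. Thus $\sigma(C)$ is a
nondegenerate continuum in $\Pi(f)$.
\end{proof}

This yields several large classes of tame domains.
\begin{proposition}\label{prop:classes}
A Pr\"ufer domain $R$ is tame in each of the following cases.
\begin{enumerate}[label=(\alph*)]
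\item $\dim R\le1$.
\item Each nonzero element has only finitely many minimal primes. This covers
valuation domains, domains of finite character, and domains with Noetherian
spectrum.
\item $R$ has fewer than $2^{\aleph_0}$ prime ideals.
\item Whenever $Q\subsetneq P$ are primes with no prime strictly between them,
the value group of $R_P/QR_P$ embeds in $\Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Case (a) was noted in Section~2. Suppose that $\Pi(f)$ contains a nondegenerate
continuum. Then some $\sigma_g$ takes all values in a real interval of positive
length. This excludes (b) and (c). For (d), let $P$ be minimal over $f$, and
let $Q$ be the union of the primes strictly inside $P$. Then $f\notin Q$. The
slope $\sigma_g(P)$ is infinite if $g\in Q$. Otherwise it is the ratio of the
values of $g$ and $f$ in $R_P/QR_P$, which is rational under (d).
\end{proof}

\subsection{Ascent of tameness}
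Write $k(\fp)$ for the residue field at a prime $\fp$. The following
proposition allows tameness to be checked on a base and its fibers.
\begin{proposition}\label{prop:fibers}
Let $D\subseteq R$ be Pr\"ufer domains. If $D$ and all the rings
$R\otimes_Dk(\fp)$, $\fp\in\Spec D$, are tame, then $R$ is tame.
\end{proposition}
\begin{proof}
Suppose that $\Gamma\subseteq\Pi(f)$ is a nondegenerate continuum, and regard
its points as primes minimal over $f$. We first shrink $\Gamma$ so that these
primes all lie over one prime $\fp$ of $D$.

If $\sigma_c$ is constant on $\Gamma$ for every $c\in D$, this already holds by
Lemma~\ref{lem:slope}(a). Otherwise, for some $c\in D$, the open subset of
$\Gamma$ on which $0<\sigma_c<\infty$ is nonempty. By (T2) we may assume that
it is all of $\Gamma$. Each $P\in\Gamma$ is then minimal over $c$, by
Lemma~\ref{lem:slope}(b). Since $R$ is flat over $D$, going down shows that
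$P\cap D$ is minimal over $c$ in $D$. The set $\sigma^{-1}(\Gamma)$ is
connected by (T1). So the closure of its image in $\Spec D$ is $V(\fp)$ for
some prime $\fp$, and $c\in\fp$. Each $P\cap D$ contains $\fp$ and is minimal
over $c$, hence equals $\fp$.

Now let $Z$ be the set of primes in $\sigma^{-1}(\Gamma)$ that lie over $\fp$.
It is a closed subset of $\Spec(R\otimes_Dk(\fp))$, and $\sigma$ maps it onto
$\Gamma$. The fiber over $P\in\Gamma$ has $P$ as a generic point, so it is
connected. By (T1), $Z$ is connected, and therefore irreducible. Its generic
point contains $f$ and is contained in every $P\in\Gamma$. Hence $\Gamma$ is a
single point, a contradiction. Lemma~\ref{lem:Pi} completes the proof.
\end{proof}

The fibers for polynomial rings are controlled by the next lemma. It is
essentially contained in Peruginelli \cite[\S3]{Peruginelli}, whose argument we
recall.
\begin{lemma}\label{lem:zero}
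Let $D$ and $R$ be Pr\"ufer, with $D[X]\subseteq R\subseteq K[X]$. Then no two
distinct primes of $R$ over the same nonzero prime $\fp$ of $D$ are comparable.
\end{lemma}
\begin{proof}
Suppose $P\subsetneq P'$ both lie over $\fp$. The domain
$(R/P)\otimes_Dk(\fp)$ is not a field, so $k(P)$ is transcendental over
$k(\fp)$. Extend $R_P$ to a valuation ring $W$ of $\overline K(X)$, where
$\overline K$ is an algebraic closure of $K$, and put $U=W\cap\overline K$.
Then $U$ extends $D_\fp$. So $U$ is not a field, and the residue field of $W$
is transcendental over that of $U$.

Over an algebraically closed field, such an extension is the Gauss extension
with respect to some variable $(X-a)/b$, with $a,b\in\overline K$
\cite[Proposition~2]{AP}. Thus $W\cap\overline K[X]=U[(X-a)/b]$, which is not
Pr\"ufer. But this ring is an overring of the integral closure of $R$ in
$\overline K(X)$, which is Pr\"ufer. This is a contradiction.
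\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fiber of $R$ over the zero ideal is $K[X]$. The other nonempty fibers are
zero-dimensional, by Lemma~\ref{lem:zero}. So all fibers are tame, and
Proposition~\ref{prop:fibers} and Theorem~\ref{thm:tame} apply.
\end{proof}

We can now answer Question~\ref{q:int}.
\begin{corollary}\label{cor:int}
For every domain $D$, if $\Int(D)$ is Pr\"ufer, then it has the stacked bases
property. The same holds for $\Int(E,D)$, with $E\subseteq D$ arbitrary, if $D$
is a Pr\"ufer domain satisfying one of the conditions of
Proposition~\ref{prop:classes}.
\end{corollary}
\begin{proof}
If $\Int(D)$ is Pr\"ufer and $D$ is not a field, then the localizations of $D$
at maximal ideals are discrete valuation rings \cite[Proposition~VI.1.5]{CC}.
So $D$ is a Pr\"ufer domain of dimension at most one. Both claims now follow
from Proposition~\ref{prop:classes} and Theorem~\ref{thm:main}.
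\end{proof}

\begin{remark}
Theorem~\ref{thm:main} covers $\Int(E,D)$ for every subset $E$ of a Dedekind
domain with finite residue fields, in any characteristic and with any class
group. It also covers all Pr\"ufer domains between $\Z[X]$ and $\Q[X]$, such as
those of Loper and Werner \cite{LW}. Over a B\'ezout domain, stacked bases give
Smith normal forms, so tame B\'ezout domains are elementary divisor domains.
\end{remark}

\section{A counterexample in dimension two}\label{sec:two}
The following theorem answers Question~\ref{q:two}. It also shows that $K[X]$
cannot be replaced by $K(X)$ in Theorem~\ref{thm:main}, even for $D=\Z$.
\begin{theorem}\label{thm:two}
There is a two-dimensional Pr\"ufer domain between $\Z[X]$ and $\Q(X)$ that
does not have the stacked bases property.
\end{theorem}

As in \cite{HM}, the obstruction is a line bundle on the determinant locus of a
$2\times2$ matrix. Here a nontrivial ideal class takes the place of the
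M\"obius bundle.

\subsection{The construction}
Put $q(T)=T^2+T-1$ and $q(a,b)=a^2+ab-b^2$. Call a valuation \emph{admissible}
if $q(T)$ has no root in its residue field. The next lemma is a case of a
classical construction of Gilmer \cite{Gilmer} and Roquette \cite{Roquette}.
\begin{lemma}\label{lem:holo}
Let $H$ be the intersection of the rings of a nonempty family of admissible
valuations of a field $F$. If $a,b\in F$ are not both zero, then
$q(a,b)\neq0$, and the quotients of $a^2$, $ab$, $b^2$ by $q(a,b)$ lie in $H$.
The ring $H$ is Pr\"ufer with fraction field $F$.
\end{lemma}
\begin{proof}
For admissible $v$ we have $v(q(a,b))=2\min\{v(a),v(b)\}$, which proves the
first claim. It follows that $(a,b)^2=q(a,b)H$, so two-generated nonzero ideals
are invertible. For $b\ne0$, the element $a/b$ is the quotient of $ab/q(a,b)$
by $b^2/q(a,b)$.
\end{proof}

To keep $X$ free for Section~\ref{sec:subsets}, we call the variable $\theta$.
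Set
\[
 A=\Z[\theta],\qquad K_1=\Q(\theta),\qquad t=\theta^2+5,\qquad
 B(\theta)=\begin{pmatrix}3&1+\theta\\1-\theta&2\end{pmatrix}.
\]
The matrix $B(\theta)$ has unit content and determinant $t$.

Let $\pi\in A$ be irreducible, and let $U$ be a discrete valuation ring of the
fraction field of $A/\pi A$ that contains $A/\pi A$. The preimage of $U$ in
$A_{\pi A}$ is the ring of a rank-two valuation $v_{\pi,U}$ of $K_1$. It has
the same residue field as $U$, and $v_{\pi,U}(\pi)>v_{\pi,U}(a)$ for all
$a\in A\setminus\pi A$. Let $\cV$ be the countable set of those $v=v_{\pi,U}$
that are admissible and satisfy $v(t)>0$. Let $D_1$ be the intersection of
their rings.

\subsection{The obstruction}
The next lemma shows that no column is good at every member of $\cV$.
\begin{lemma}\label{lem:bad}
For every nonzero $w\in K_1^2$ there is $v\in\cV$ with $v(B(\theta)w)>v(w)$.
\end{lemma}
\begin{proof}
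Scale $w$ so that its entries $a,b$ lie in $A$ and have no common irreducible
factor. The entries $\ell_1,\ell_2$ of $B(\theta)w$ satisfy
\begin{equation}\label{eq:rows}
 3\ell_2=(1-\theta)\ell_1+tb,\qquad 2\ell_1=(1+\theta)\ell_2+ta.
\end{equation}
A bar will denote reduction to $\cO=A/tA=\Z[\sqrt{-5}]$. This Dedekind domain
has class number two, and its ideal $\mathfrak b=(3,1-\sqrt{-5})$, of norm $3$,
is not principal.

Let $\fq$ be any nonprincipal prime of $\cO$. Its norm is a prime $p\ne5$. Since
$\fq\mathfrak b$ is principal, $3p=x^2+5y^2$ for some integers $x,y$, and so
$p\equiv\pm2\pmod5$. By quadratic reciprocity, and by inspection if $p=2$, the
polynomial $q(T)$ is irreducible over $\cO/\fq=\mathbb F_p$. Hence it has no
root in any extension of $\cO/\fq$ of odd degree.

If $\bar\ell_1=0$, then $\bar\ell_2=0$ by \eqref{eq:rows}. In this case
$v_{t,U}$ with $U=\cO_{\mathfrak b}$ has the required property.

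Otherwise, \eqref{eq:rows} shows that the ideal
$\mathfrak a=(\bar\ell_1,\bar\ell_2)$ equals $(\bar\ell_1/3)\mathfrak b$, and
so is not principal. Therefore some nonprincipal prime $\fq$ occurs in
$\mathfrak a$ with odd exponent. Let $\fn$ be its preimage in $A$. One of $2$
and $3$ is a unit in $A_\fn$. So \eqref{eq:rows} gives an ordering $i,j$ of the
two indices with
\begin{equation}\label{eq:lj}
 \ell_j\in\ell_iA_\fn+t(a,b)A_\fn.
\end{equation}
Then $\ord_\fq(\bar\ell_i)=\ord_\fq(\mathfrak a)$ is odd. Hence
$\ord_\fq(\bar\pi)$ is odd for some irreducible factor $\pi$ of $\ell_i$.

The one-dimensional local domain $C=A_\fn/\pi A_\fn$ has finite normalization.
Let $U$ run over the localizations of this normalization at its maximal ideals,
with residue fields $k(U)$. The length formula \cite[Example~1.2.3]{Fulton}
gives
\[
 \ord_\fq(\bar\pi)=\operatorname{length}(C/tC)
 =\sum_U[k(U):\cO/\fq]\,\ord_U(t).
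\]
Some $U$ therefore has odd residue degree. Then $v=v_{\pi,U}$ belongs to $\cV$
and is nonnegative on $A_\fn$. As $\pi$ does not divide both $a$ and $b$, we
have $v(\ell_i)\ge v(\pi)>v(w)$. Since $v(t)>0$, \eqref{eq:lj} gives
$v(\ell_j)>v(w)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:holo}, $D_1$ is a Pr\"ufer overring of $A$. Valuation
overrings of the two-dimensional Noetherian domain $A$ have rank at most two,
and the members of $\cV$ have rank two. So $\dim D_1=2$. By
Lemma~\ref{lem:bad} and \eqref{eq:good}, the matrix $B(\theta)$ violates
Proposition~\ref{prop:criterion}(ii).
\end{proof}

\section{A counterexample for subsets}\label{sec:subsets}
The last theorem answers Question~\ref{q:subsets}. By Corollary~\ref{cor:int},
the dimension in it is the least possible.
\begin{theorem}\label{thm:subsets}
There are a two-dimensional Pr\"ufer domain $D$ with the stacked bases property
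and a subset $E\subseteq D$ such that $\Int(E,D)$ is a Pr\"ufer domain without
that property.
\end{theorem}

We keep the notation of Section~\ref{sec:two}, and put
\[
 K_0=\Q(t),\qquad D_0=D_1\cap K_0.
\]
By Lemma~\ref{lem:holo}, $D_0$ is a Pr\"ufer overring of $\Z[t]$. Since
$v(t)>0$ for all $v\in\cV$, the element $t$ lies in its Jacobson radical. We
first show that $D_0$, unlike $D_1$, has stacked bases. We then enlarge $D_0$
so that a sequence of its elements approximates $\theta$ at varying valuations.

\subsection{A subring with stacked bases}
The following lemma uses the triviality of $\Pic(\Z[t]/(t))$, which is where
$\Z[t]$ differs from $\Z[\theta]$.
\begin{lemma}\label{lem:blowup}
Let $S\to\Spec\Z[t]$ be a composite of finitely many blow-ups of closed points,
and let $Z\subseteq S$ be the reduced preimage of $V(t)$. Then
$\Pic(S)\to\Pic(Y)$ is onto for every reduced locally closed subscheme $Y$ of
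$Z$.
\end{lemma}
\begin{proof}
The scheme $S$ is regular, and $Z$ is a reduced curve with finitely many
singular points. All schemes below are quasi-projective over $\Z$, so each
finite set of points lies in an affine open set.

A line bundle on $Y$ is trivial near the finite set formed by the generic
points of $Y$ and the singular points of $Z$ lying in $Y$. So it is given by a
divisor supported at points $y$ where $\cO_{Y,y}=\cO_{Z,y}$ is a discrete
valuation ring. The same divisor defines a line bundle on $Z$. Thus we may
assume $Y=Z$.

We use induction on the number of blow-ups, starting from $\Pic(\Z)=0$. Let
$\rho\colon S'\to S$ be the blow-up of a closed point $x$, and define $Z'$
accordingly. If $x\notin Z$, then $Z'\cong Z$ and there is nothing to prove.
Otherwise $Z'$ contains the exceptional curve $C\cong\mathbb P^1_{k(x)}$, on
which $\cO_{S'}(C)$ has degree $-1$. So after twisting a given line bundle
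$\cL$ on $Z'$ by a power of $\cO_{S'}(C)$, we may assume that $\cL|_C$ has a
nowhere vanishing section $s$.

Take an affine open subset $O$ of $Z'$ that contains the points where $C$ meets
the other components, and lift $s|_{C\cap O}$ to $O$. Off the other components,
$Z'$ coincides with $C$, so this lift glues with $s$. The result trivializes
$\cL$ on a neighborhood of $C$ in $Z'$. Since $\rho$ is closed and
$Z'\setminus C\cong Z\setminus\{x\}$, it follows that $\cL$ is the pullback of
a line bundle on $Z$. By induction, that bundle extends to $S$, and so $\cL$
extends to $S'$.
\end{proof}

We now transfer this lifting property to $D_0$.
\begin{lemma}\label{lem:D0}
The domain $D_0$ has the stacked bases property.
\end{lemma}
\begin{proof}
We check Proposition~\ref{prop:criterion}(iii) for an ideal $I$. Let $J$ be the
radical of $I+tD_0$. Then $J/I$ lies in the Jacobson radical of $D_0/I$, so
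$\Pic(D_0/I)\to\Pic(D_0/J)$ is injective. Hence it suffices to lift an
invertible $D_0/J$-module $\cL$ to $D_0$. Choose a square matrix $e$ over $D_0$
whose reduction modulo $J$ is idempotent with image $\cL$.

By elimination of indeterminacy on regular arithmetic surfaces
\cite[Theorem~9.2.7]{Liu}, there is an $S$ as in Lemma~\ref{lem:blowup} on which
each entry of $e$ defines a morphism to $\mathbb P^1_\Z$. Nonzero finitely
generated ideals of $D_0$ are invertible. So the universal property of blowing
up lifts $\Spec D_0\to\Spec\Z[t]$ to a morphism $\phi\colon\Spec D_0\to S$.

Let $g$ be an entry of $e$ and $P$ a prime of $D_0$. The local ring of $S$ at
$\phi(P)$ contains $g$ or $g^{-1}$, and it is dominated by $(D_0)_P$, which
contains $g$. So it contains $g$. Thus $\phi$ maps into the open set
$O\subseteq S$ where all entries of $e$ are regular.

Let $Y\subseteq Z$ be the reduced closure of $\phi(V(J))$ in $O$. The matrix
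$e$ is idempotent of rank one at a dense set of points of $Y$, and hence on
$Y$. Its image is a line bundle on $Y$ that pulls back to $\cL$. By
Lemma~\ref{lem:blowup} this bundle extends to $S$. The pullback of the
extension by $\phi$ is the required lift.
\end{proof}

\subsection{The domain $D$}
Enumerate the nonzero elements of the countable ring $D_0$, and let $s_j$ be the
product of the first $j$ of them. Since $K_1/K_0$ is algebraic, every nonzero
ideal of $D_1$ contains a nonzero element of $D_0$. Therefore
\begin{equation}\label{eq:cofinal}
 \text{for each }x\in K_1^\times,\quad s_j\in xD_1\ \text{ for all large }j.
\end{equation}
Let $y_1,y_2,\dots$ be indeterminates, and put
\[
 K=K_0(y_1,y_2,\dots),\qquad L=K_1(y_1,y_2,\dots).
\]

The next lemma extends all members of $\cV$ to $L$ in a uniform way.
\begin{lemma}\label{lem:extend}
The valuations $v\in\cV$ have extensions $v^*$ to $L$ with the following
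properties, where $D^*$ is the intersection of the rings of the $v^*$.
\begin{enumerate}[label=(\alph*)]
\item For each $x\in L^\times$ there is $x_0\in K_1^\times$ with
$x/x_0\in1+tD^*$. If $x\in K$, one can take $x_0\in K_0$.
\item For all $m$ and $j$, we have $y_m\in s_mD^*$ and $y_m\in D_0+s_jD^*$.
\end{enumerate}
In particular, $v^*$ has the same value group and residue field as $v$.
\end{lemma}
\begin{proof}
List the nonzero elements of $K_1[y_1,y_2,\dots]$ as $\Phi_1,\Phi_2,\dots$. We
construct sequences $a^{(j)}=(a^{(j)}_m)_{m\geq1}$ in $D_0$ and nonzero elements
$r_j\in D_0$, starting with $a^{(0)}=0$ and $r_0=1$. Choose $a^{(j)}$ with
\[
 a^{(j)}_m\in a^{(j-1)}_m+r_{j-1}s_mD_0\ \text{ for all }m,\qquad
 \Phi_j(a^{(j)})\ne0.
\]
This is possible because each coordinate ranges over an infinite set. By
\eqref{eq:cofinal}, we can then choose a nonzero $r_j\in s_jr_{j-1}D_0$ such
that $\Phi_j(a)\in\Phi_j(a^{(j)})(1+tD_1)$ for every sequence $a$ congruent to
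$a^{(j)}$ modulo $r_jD_0$. This congruence holds for $a=a^{(i)}$ whenever
$i\ge j$.

The set $1+tD_1$ is a group of units of $D_1$. So for $x\in L^\times$, the
value $x(a^{(i)})$ is defined and nonzero for large $i$, and its class in
$K_1^\times/(1+tD_1)$ is eventually constant. Let $v^*(x)$ be the eventual value
of $v(x(a^{(i)}))$. This defines a valuation extending $v$. For (a), take
$x_0=x(a^{(i)})$ with $i$ large. Part (b) holds because $a^{(i)}_m\in s_mD_0$
for all $i$, and $a^{(i)}_m-a^{(j)}_m\in s_jD_0$ for $i\ge j$.
\end{proof}

Let $v_1,v_2,\dots$ be a sequence in $\cV$ in which every member of $\cV$ occurs
infinitely often. Let $\iota_n$ be the $K_1$-automorphism of $L$ that sends
$y_n$ to $y_n+\theta$ and fixes the other $y_m$. Each element of $L$ is fixed
by $\iota_n$ for all large $n$. Let $u_n$ be the restriction of
$v_n^*\circ\iota_n$ to $K$, and let $W_n$ be its valuation ring. Define
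\[
 D=\bigcap_{n\ge1}W_n,\qquad E=\{y_1,y_2,\dots\}.
\]
The $u_n$ are admissible, so $D$ is Pr\"ufer with fraction field $K$. Also
$u_n=v_n$ on $K_0$, the element $t$ lies in the Jacobson radical of $D$, and
$D_0\cup E\subseteq D\subseteq D^*$.

For $x\in K^\times$, Lemma~\ref{lem:extend}(a) gives $x_0\in K_0^\times$ with
\begin{equation}\label{eq:lead}
 u_n(x/x_0-1)>0\quad\text{for all large }n.
\end{equation}
Each of the finitely many remaining values $u_n(x)$ lies in $v_n(K_1^\times)$.
So \eqref{eq:cofinal} shows that
\begin{equation}\label{eq:denom}
 \text{for each }x\in K,\quad s_jx\in D\ \text{ for all large }j.
\end{equation}

The next lemma establishes the claims of Theorem~\ref{thm:subsets} about $D$.
\begin{lemma}\label{lem:D}
The domain $D$ has dimension two and has the stacked bases property.
\end{lemma}
\begin{proof}
Each $W_n$ has rank two, so $\dim D\ge2$. Let $P$ be a prime of $D$. If $D_P$
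contains some $W_n$, its rank is at most two. Suppose that it contains none.
Localization commutes with finite intersections, and the overrings of $D_P$
form a chain. Hence $D_P$ contains $\bigcap_{n>N}W_n$ for every $N$. By
\eqref{eq:lead}, $D_P$ then has the same value group as $D_P\cap K_0$. The
latter is a valuation overring of $\Z[t]$, so its rank is at most two. Thus
$\dim D=2$.

Now let $B$ be a nonzero matrix over $K$. Form a matrix $B_0$ over $K_0$ by
replacing each nonzero entry $x$ with an $x_0$ as in \eqref{eq:lead}. There is
an $N$ such that $u_n(B-B_0)>u_n(B_0)$ for $n>N$. By Lemma~\ref{lem:D0}, some
column $w_0$ over $D_0$ is $u_n$-good for $B_0$ for every $n$. It is then
$u_n$-good for $B$ when $n>N$. For $1\le n\le N$, choose a standard basis
vector $w_n$ that is $u_n$-good for $B$.

Fix $j$ with $s_j\in t\cont(w_0)$, the content being taken over $D_0$. For
$1\le k\le N$, choose $a_k\in D_0$ with $y_k-a_k\in s_jD^*$, and put
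\[
 e_k=(y_k-a_k)^2/\theta^2\in K,\qquad
 w=w_0+\sum_{k=1}^Ne_k(w_k-w_0).
\]
The element $\theta^2=t-5$ is a unit of $D_1$, because $5=q(2)$ is a unit at
every admissible valuation. So modulo $s_jD^*$ we have $\iota_n(e_k)\equiv1$ if
$n=k$, and $\iota_n(e_k)\equiv0$ otherwise. It follows that
\[
 u_n(w-w_n)\ge v_n(s_j)>0\quad(n\le N),\qquad
 u_n(w-w_0)\ge v_n(s_j)>u_n(w_0)\quad(n>N).
\]
Hence $w$ is $u_n$-good for $B$ for every $n$. Now apply \eqref{eq:good} and
Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The ring $\Int(E,D)$}
It remains to study $R=\Int(E,D)$. The following lemma is proved by
approximating $1/q(a,b)$ on $E$ by polynomials.
\begin{lemma}\label{lem:prufer}
The ring $R$ is a Pr\"ufer domain.
\end{lemma}
\begin{proof}
Put $H=X(X^2-\theta^2)\in K_0[X]$. Both $H(y_m)$ and $H(y_m+\theta)$ lie in
$y_mD^*$, so $H(y_m)\in s_mD$. Together with \eqref{eq:denom}, this gives
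\begin{equation}\label{eq:null}
 \text{for }h\in HK[X]\text{ and }0\ne s\in D_0,\quad
 h(y_m)\in sD\ \text{ for all large }m.
\end{equation}

It suffices to show that the fractional ideal $aR+bR$ is invertible when $a,b$
are coprime in $K[X]$. Write $\alpha a+\beta b=1$ in $K[X]$. By
\eqref{eq:denom}, choose $0\ne s\in D_0$ such that the products of $s$ with
$\alpha a$, $\alpha b$, $\beta a$, $\beta b$ lie in $D[X]$.

Put $g=q(a,b)$. By Lemma~\ref{lem:holo}, $g$ has no root in $L$, while $H$
splits over $L$. So there is $h\in HK[X]$ with $h\equiv1\pmod g$. By
\eqref{eq:null}, choose $m_1$ with $h(y_m)\in tD$ for $m\ge m_1$, and set
\[
 h_1=h\prod_{m<m_1}\Bigl(1-\frac g{g(y_m)}\Bigr).
\]
Again by \eqref{eq:null}, choose $m_2\ge m_1$ with $h_1(y_m)\in sD$ for
$m\ge m_2$, and set
\[
 \varepsilon=h_1\prod_{m_1\le m<m_2}\frac{h-h(y_m)}{1-h(y_m)}.
\]
The denominators in the last product are units of $D$. Thus $\varepsilon(y_m)$
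is zero for $m<m_2$ and lies in $sD$ for $m\ge m_2$. That is,
$\varepsilon\in sR$.

Every factor of $\varepsilon$ is congruent to $1$ modulo $g$, so
$\varepsilon=1-\psi g$ with $\psi\in K[X]$. On $E$ we have
$\psi=(1-\varepsilon)/g$. Hence $\psi a^2$, $\psi ab$, $\psi b^2$ belong to $R$,
by Lemma~\ref{lem:holo}. Therefore
\[
 \alpha'=\psi(a+b)+\varepsilon\alpha,\qquad \beta'=-\psi b+\varepsilon\beta
\]
both multiply $aR+bR$ into $R$. Since
$\alpha'a+\beta'b=\psi g+\varepsilon=1$, this ideal is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
In view of Lemmas~\ref{lem:D} and~\ref{lem:prufer}, it remains to show that $R$
lacks stacked bases. Let $B(X)$ be the matrix of Section~\ref{sec:two} with $X$
in place of $\theta$. It has unit content over $R$. Suppose that
$\cont(B(X)w)=\cont(w)$ for some nonzero $w\in K(X)^2$. After scaling, we may
assume that the entries of $w$ lie in $D[X]$ and are coprime in $K[X]$.

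Evaluate this equality of ideals at $y_n$ and apply $u_n$. For large $n$, the
coefficients of $w$ are fixed by $\iota_n$, and we obtain
\begin{equation}\label{eq:final}
 v_n^*\bigl(B(\theta+y_n)\,w(\theta+y_n)\bigr)=v_n^*\bigl(w(\theta+y_n)\bigr).
\end{equation}

The vector $w(\theta)\in L^2$ is nonzero by coprimality. By
Lemma~\ref{lem:extend}(a), there is a nonzero $z\in K_1^2$ with
$v^*(w(\theta)-z)>v(z)$ for all $v\in\cV$. By Lemma~\ref{lem:bad}, fix
$v\in\cV$ with $v(B(\theta)z)>v(z)$. By \eqref{eq:cofinal}, there are
arbitrarily large $n$ with $v_n=v$ and $v(s_n)>v(z)$.

For such $n$ we have $v^*(y_n)>v(z)$, and the coefficients of $B(X)$ and $w$
lie in $D^*$. So $w(\theta+y_n)-z$ and
$B(\theta+y_n)w(\theta+y_n)-B(\theta)z$ both have value greater than $v(z)$.
The right side of \eqref{eq:final} thus equals $v(z)$, while the left side is
larger. This contradiction shows that Proposition~\ref{prop:criterion}(ii)
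fails for $R$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, the domain $D$ of Theorem~\ref{thm:subsets} is not
tame. So tameness is sufficient for stacked bases but not necessary. We do not
have an exact description of the domains $D$ for which every Pr\"ufer ring
$\Int(E,D)$ has stacked bases.
\end{remark}

\section{AI use disclosure}
The results, proofs and text of this paper were produced by an AI model. They
have not been refereed or formally verified.

\end{document}
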